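\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\bbp}{\mathbb P}

\begin{document}

\title{A short proof of the genus bound for Albanese fibrations with low slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a minimal surface of general type whose Albanese map is a fibration of genus $g$, and put $\chi=\chi(\cO_S)$. Ling and L\"u proved that $K_S^2\leq 4\chi$ implies $g\leq\max\{6,3\chi+1\}$, that this is sharp for $\chi\geq2$, and that $g$ can grow quadratically in $\chi$ at slopes arbitrarily close to $4$. We give a short proof of their theorem. One inequality, read off from a general hyperplane section of a fiber, replaces their enumeration of Harder--Narasimhan types, and one family of surfaces provides all the examples. The proof shows more: if $K_S^2\leq4\chi$ and $g>\max\{6,2\chi+2\}$, then $g=3\chi+1$ and the canonical model of $S$ is a double cover of a bielliptic surface.
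\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

All varieties are defined over $\mathbb C$. Consider a minimal irregular surface $S$ of general type whose Albanese image is a curve $C$. The Albanese map is then a fibration
$$f:\,S\longrightarrow C,$$
called the Albanese fibration, and $g(C)=q(S)$. We write $g$ for the genus of a general fiber and $\chi$ for $\chi(\cO_S)\geq1$. The problem is to bound $g$ in terms of $\chi$.

For $q(S)\geq2$, Fujita's semi-positivity theorem \cite{Fuj78} gives $g\leq\chi+1$. For $q(S)=1$ and $K_S^2<4\chi$, the slope inequality \cite{CH88,Xiao87} gives $g\leq4\chi$, but it says nothing once $K_S^2=4\chi$. Ling and L\"u found the bound below for $K_S^2\leq4\chi$, and showed that no linear bound holds beyond this range. Our purpose is to give a simpler proof of their result.

\begin{theorem}[{\cite{LL}}]\label{thm-main}
Let $f:\,S\to C$ be the Albanese fibration, of genus $g$, of a minimal irregular surface of general type.
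\begin{enumerate}[$(1)$]
\item If $K_S^2\leq4\chi$, then
\begin{equation}\label{eqn-main}
g\leq\begin{cases}6,&\text{if }\chi=1;\\ 3\chi+1,&\text{if }\chi\geq2.\end{cases}
\end{equation}
For every $\chi\geq2$, equality is attained by a surface with $K_S^2=4\chi$.
\item For every $\lambda>4$ there are Albanese fibrations $f_n:\,S_n\to C_n$ of minimal surfaces of general type with
$$\lim_{n\to\infty}\chi(\cO_{S_n})=+\infty,\qquad \lim_{n\to\infty}\frac{K_{S_n}^2}{\chi(\cO_{S_n})}<\lambda,$$
whose genus $g_n$ is a quadratic polynomial in $\chi(\cO_{S_n})$ with positive leading coefficient.
\end{enumerate}
\end{theorem}

The same argument reveals a gap below the bound and describes the extremal surfaces.

\begin{theorem}\label{thm-gap}
Suppose that $K_S^2\leq4\chi$ and $g>\max\{6,2\chi+2\}$. Then
\begin{enumerate}[$(1)$]
\item $g=3\chi+1$, $K_S^2=4\chi$, $q(S)=1$, and $f$ is non-hyperelliptic;
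\item the canonical model of $S$ is a flat double cover, over $C$, of a bielliptic surface $(A\times B)/G$ with $G\cong(\mathbb Z/3)^2$, and the branch curve has at most negligible singularities.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{LL} this description is obtained when $g=3\chi+1$ and $\chi\geq5$, and the extremal surfaces with $\chi\leq4$ are left as a question. Theorem \ref{thm-gap} covers $\chi=2,3,4$. We do not decide whether $g=5$ or $6$ occurs when $\chi=1$, and we do not discuss the moduli spaces studied in \cite{LL}.
\end{remark}

We now compare the two proofs. In \cite{LL}, non-hyperelliptic fibrations with $g\geq16$ are treated by the slope theorem of Lu and Zuo \cite{LZ18}. Those for which $f_*\omega_S$ is not ample are treated by a theorem of Barja and Zucconi \cite{BZ01} and the classification of surfaces on the Severi line \cite{BPS16,LZ19}. Both cases end with Barja's theorem on bielliptic fibrations \cite{Bar01}. The remaining fibrations are excluded by going through the Harder--Narasimhan types of $f_*\omega_S$ with $\chi\leq4$ and $g\leq15$.

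We use none of these theorems, and we treat all $g$ and $\chi$ together. Suppose that $q(S)=1$, and let $e_1\geq\dots\geq e_r>0$ be the slopes, with multiplicity, of the ample part of $f_*\omega_S$. If this part maps a general fiber birationally, then
\begin{equation}\label{eqn-key}
K_S^2\geq4\chi+(r-4)e_r-e_1-e_{r-1}.
\end{equation}
For non-hyperelliptic $f$ as in Theorem \ref{thm-gap}, this shows in a few lines that $f_*\omega_S$ is not ample. Xiao's method then shows that the ample part is semi-stable of rank $g-1$. A second use of \eqref{eqn-key} produces an involution of $S$, and the quotient is birational to a bielliptic surface. For the examples, we replace the Fermat cubic, which underlies the extremal surfaces of \cite{LL}, by a Fermat curve of arbitrary odd degree.

Several ideas come from earlier work. For semi-stable $f_*\omega_S$, inequality \eqref{eqn-key} is Konno's bound $K_S^2\geq(5-6/g)\chi$ \cite{Kon93}. Filtering the second multiplication map by Harder--Narasimhan slopes is the method of \cite{LZ18}; see also \cite{SSZ}. There one estimates the square of each step of the filtration, and the estimate depends on the map defined by that step. We instead apply Castelnuovo's general position argument to all steps on a single hyperplane section, and include mixed products, so that these maps play no role. Section \ref{sec-corank} adapts Xiao's argument for fibrations with $q(S)>g(C)$ \cite{Xiao87}; compare \cite{BZ01}. The double cover computation in Section \ref{sec-involution} is an easy special case of \cite{Bar01}. The final appeal to the list of bielliptic surfaces is as in \cite{LL}. The hyperelliptic bound is due to Ishida \cite{Ish05} and to Ling and L\"u \cite{LLh}, and we include a short form of the proof in \cite{LLh}.

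Section \ref{sec-prelim} collects standard facts and proves \eqref{eqn-key}. The bound \eqref{eqn-main} is proved in Section \ref{sec-bound}. The examples in Section \ref{sec-exam} finish the proof of Theorem \ref{thm-main}, and Theorem \ref{thm-gap} is deduced in Section \ref{sec-reaching}.

\section{Preliminaries}\label{sec-prelim}

Apart from Section \ref{sec-mult}, the material here is classical; see \cite{BHPV,Bea96}. The symbol $\equiv$ denotes numerical equivalence.

\subsection{Double covers}
Let $\pi:\,X\to W$ be the double cover of a smooth surface given by a smooth branch curve $R\in|2L|$. Then $\pi_*\cO_X=\cO_W\oplus\cO_W(-L)$, $K_X=\pi^*(K_W+L)$, and
\begin{equation}\label{eqn-double}
K_X^2=2(K_W+L)^2,\qquad \chi(\cO_X)=2\chi(\cO_W)+\tfrac12L\cdot(K_W+L).
\end{equation}
If $R$ is only reduced, the canonical resolution blows up singular points of the successive branch curves, say of multiplicities $m_i$. Put $k_i=\lfloor m_i/2\rfloor\geq1$. The invariants of the resolution are obtained from \eqref{eqn-double} by subtracting $2\sum(k_i-1)^2$ and $\frac12\sum k_i(k_i-1)$ respectively \cite[V.22]{BHPV}.

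\subsection{Quotients of products}\label{sec-quot}
Let $G$ be a finite group of translations of an elliptic curve $A$. Suppose that $G$ also acts faithfully on a smooth curve $B$ with $B/G\cong\bbp^1$. The diagonal action is free, so $Y=(A\times B)/G$ is smooth, with $\chi(\cO_Y)=0$, $q(Y)=1$ and $b_2(Y)=2$. Its Albanese map is $Y\to A/G$, and we write $B$ also for the class of a fiber.

For $b\in B$, let $\Sigma_b\subset Y$ be the image of $A\times\{b\}$. Pulling back to $A\times B$, one sees that the numerical class of $\Sigma_b/|Gb|$ does not depend on $b$, that positive combinations of $\Sigma_b$ and $B$ are ample, and that
$$\Sigma_b^2=B^2=0,\qquad \Sigma_b\cdot B=|Gb|,\qquad K_Y\equiv\frac{2g(B)-2}{|Gb|}\,\Sigma_b.$$
Since $\Sigma_b$ and $B$ span $H^2(Y,\mathbb Q)$, every divisor $H$ on $Y$ satisfies
\begin{equation}\label{eqn-square}
|Gb|\,H^2=2(H\cdot\Sigma_b)(H\cdot B).
\end{equation}

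A minimal surface with $K\equiv0$ and $q=1$ is bielliptic, that is, of the above form with $B$ elliptic \cite[Theorem VIII.2]{Bea96}. The list of Bagnera and de Franchis \cite[VI.20]{Bea96} gives the orbit of the origin $o\in B$:
\begin{equation}\label{eqn-list}
|Go|=\begin{cases}
1,& G=\mathbb Z/2,\ \mathbb Z/3,\ \mathbb Z/4,\ \mathbb Z/6;\\
2,& G=(\mathbb Z/2)^2,\ \mathbb Z/4\times\mathbb Z/2;\\
3,& G=(\mathbb Z/3)^2.
\end{cases}
\end{equation}

\subsection{Xiao's technique}\label{sec-xiao}
For the rest of this section the base of $f$ is an elliptic curve $E$, and $F$ is a general fiber. The bundle $\cE=f_*\omega_S$ has rank $g$ and degree $\chi$. Let
$$0=\cE_0\subset\cE_1\subset\dots\subset\cE_n=\cE$$
be its Harder--Narasimhan filtration, and put $r_i=\rank\cE_i$. Let $a_i$, $b_i$ and $\mu_i=b_i/a_i$ be the rank, degree and slope of $\cE_i/\cE_{i-1}$. Then $\mu_1>\dots>\mu_n$, and $\mu_n\geq0$ by \cite{Fuj78}.

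Choose a sequence of blow-ups $\sigma:\,\widetilde S\to S$ such that each evaluation map $\sigma^*f^*\cE_i\to\sigma^*\omega_S$ has invertible image $\cO(K-Z_i)$, where $K=\sigma^*K_S$. Thus $Z_1\geq\dots\geq Z_n\geq0$. By \cite[Lemma 3]{Xiao87} or \cite[Theorem 3.1]{Miy87}, the $\mathbb Q$-divisors
$$N_i=K-Z_i-\mu_iF$$
are nef. The number $d_i=N_i\cdot F$ is the degree of the moving part of the linear system that $\cE_i$ cuts on $F$. In particular $d_n=2g-2$. Since $K$ is nef and $K=N_1+Z_1+\mu_1F$, we recover Xiao's inequality
\begin{equation}\label{eqn-xiao}
K_S^2\geq K\cdot N_n+\mu_nK\cdot F\geq(2g-2)(\mu_1+\mu_n).
\end{equation}

\subsection{The second multiplication map}\label{sec-mult}
The \emph{slopes} of a vector bundle are those of its Harder--Narasimhan quotients, each repeated according to the rank. Their sum is the degree. Put $\cF=f_*\omega_S^{\otimes2}$, a bundle of rank $3g-3$.

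\begin{lemma}\label{lem-positive}
The slopes of $\cF$ are positive, and $\deg\cF=K_S^2+\chi$.
\end{lemma}

\begin{proof}
Kawamata--Viehweg vanishing on $S$ gives $H^1(E,\cF\otimes\eta)=0$ for all $\eta\in\Pic^0(E)$. Hence $\deg\cF=h^0(2K_S)=K_S^2+\chi$. The vanishing passes to quotients of $\cF$. So the last Harder--Narasimhan quotient $Q$ has $\deg Q\geq0$, and no line bundle of degree $0$ is a quotient of $Q$. Every semi-stable bundle of degree $0$ on $E$ has such a quotient \cite{Ati57}, so $\deg Q>0$.
\end{proof}

\begin{lemma}\label{lem-products}
Let $V\subseteq H^0(F,\omega_F)$ be an $r$-dimensional subspace that maps $F$ birationally onto its image. Fix a flag $V_1\subset\dots\subset V_r=V$ with $\dim V_i=i$, and let $s\in V$ be general. Then there are products $y_1,\dots,y_{2r-3}$, lying respectively in
$$V_1V_1,\quad V_1V_2,\quad V_2V_2,\quad V_2V_3,\quad\dots,\quad V_{r-1}V_{r-1},$$
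that are linearly independent in $H^0(F,\omega_F^{\otimes2})/sV$.
\end{lemma}

\begin{proof}
Let $F^\circ$ be the complement of the base locus of $V$, and let $\Gamma$ be the set of zeros of $s$ in $F^\circ$. By Clifford's theorem, $|\Gamma|\geq2r-2$. By the general position theorem \cite[III.1]{ACGH}, any $r-1$ points of $\Gamma$ impose independent conditions on $V$.

We claim that for $i\leq r-1$, any $i$ points of $\Gamma$ impose independent conditions on $V_i$. Consider the $i$-tuples in $(F^\circ)^i$ that are independent for $V$ but not for $V_i$. They form a set of dimension at most $i-1$. For each of them, the sections vanishing on it form a linear space of dimension $r-1-i$ in the projective space $|V|\cong\bbp^{r-1}$. These spaces sweep out a set of dimension at most $r-2$, which the general $s$ avoids. This proves the claim.

Choose distinct points $p_1,\dots,p_{2r-3}\in\Gamma$. The $k$-th space in the list is $V_iV_j$ with $i+j=k+1$. By the claim, some $u\in V_i$ vanishes at $p_1,\dots,p_{i-1}$ but not at $p_k$, and some $v\in V_j$ vanishes at $p_i,\dots,p_{k-1}$ but not at $p_k$. Then $y_k=uv$ vanishes at $p_1,\dots,p_{k-1}$ but not at $p_k$. So the $y_k$ have independent restrictions to $\Gamma$, while $sV$ vanishes on $\Gamma$.
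\end{proof}

For a bundle $\mathcal V$ on $E$, let $\mathcal V^{\geq t}$ be the largest step of its Harder--Narasimhan filtration with all slopes $\geq t$. Let $e_1\geq\dots\geq e_r$ be the positive slopes of $\cE$, so that $\sum e_i=\chi$. We call $\cA=\cE^{\geq e_r}$ the \emph{ample part} of $\cE$.

\begin{proposition}\label{prop-key}
If the fiber $V\subseteq H^0(F,\omega_F)$ of $\cA$ maps $F$ birationally onto its image, then
$$K_S^2\geq4\chi+(r-4)e_r-e_1-e_{r-1}.$$
The inequality is strict if $r<g$.
\end{proposition}

\begin{proof}
Say that a vector in the fiber $H^0(F,\omega_F)$ of $\cE$ has \emph{weight at least $t$} if it lies in the fiber of $\cE^{\geq t}$, and likewise for the fiber $H^0(F,\omega_F^{\otimes2})$ of $\cF$. Tensor products of semi-stable bundles are semi-stable, so multiplication maps $\cE^{\geq t}\otimes\cE^{\geq t'}$ into $\cF^{\geq t+t'}$. Thus lower bounds for weights add under multiplication.

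Take a basis $x_1,\dots,x_r$ of $V$ with $x_i$ of weight at least $e_i$, and apply Lemma \ref{lem-products} to $V_i=\langle x_1,\dots,x_i\rangle$. We obtain $3r-3$ independent vectors $sx_1,\dots,sx_r,y_1,\dots,y_{2r-3}$, whose weights are at least
$$e_r+e_1,\ \dots,\ e_r+e_r;\qquad 2e_1,\ e_1+e_2,\ 2e_2,\ \dots,\ 2e_{r-1}.$$
The sum of these numbers is
$$(\chi+re_r)+\big(4(\chi-e_r)-e_1-e_{r-1}\big)=5\chi+(r-4)e_r-e_1-e_{r-1}.$$
Arrange them as $t_1\geq\dots\geq t_{3r-3}$. By independence, $\rank\cF^{\geq t_j}\geq j$, so the $j$-th largest slope of $\cF$ is at least $t_j$. By Lemma \ref{lem-positive}, the other $3(g-r)$ slopes are positive and the sum of all slopes is $K_S^2+\chi$. Both assertions follow.
\end{proof}

\section{The linear bound on the genus}\label{sec-bound}

The bound \eqref{eqn-main} is contained in the following statement.

\begin{theorem}\label{thm-bound}
If $K_S^2\leq4\chi$, then either $g\leq\max\{6,2\chi+2\}$ or $g=3\chi+1$.
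\end{theorem}

We first remove two easy cases. We then state three propositions, deduce the theorem from them, and prove them in turn.

\begin{lemma}\label{lem-reduction}
Suppose that $K_S^2\leq4\chi$. If $q(S)\geq2$, or if $f$ is hyperelliptic, then $g\leq2\chi+2$.
\end{lemma}

\begin{proof}
We have $0\leq\deg f_*\omega_{S/C}=\chi-(g-1)(q(S)-1)$, which settles the first case. So let $q(S)=1$ and let $f$ be hyperelliptic. We may assume that $g\geq5$.

The surface $S$ is birational to a double cover of a $\bbp^1$-bundle $P\to C$ with reduced branch curve $R\in|2L|$. The horizontal part $R_h$ has degree $2g+2$ over $C$, so $p_a(R_h)\geq-2g-1$. Choose $P$ with $p_a(R_h)$ minimal. An elementary transformation at a point of multiplicity $m$ on $R_h$ changes $p_a(R_h)$ by $\binom{2g+2-m}{2}-\binom m2$. Hence all multiplicities of $R_h$ are at most $g+1$. At each stage of the canonical resolution, at most two fiber components pass through a point, and they are smooth. Therefore $1\leq k_i\leq(g+3)/2\leq g-1$.

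Write $R\equiv-(g+1)K_P+\nu\Phi$, where $\Phi$ is a fiber of $P$ and $\nu\in\mathbb Z$. Since $K_P^2=\chi(\cO_P)=0$, the formulas for the canonical resolution give
$$2\chi=g\nu-\sum k_i(k_i-1),\qquad K_S^2\geq2(g-1)\nu-2\sum(k_i-1)^2.$$
So $K_S^2\leq4\chi$ implies $\nu\geq\sum(k_i-1)$, and hence $2\chi\geq\sum(k_i-1)(g-k_i)$. If some $k_i\geq2$, this sum is at least $g-2$. Otherwise $2\chi=g\nu\geq g$.
\end{proof}

For the rest of the section we may therefore work under the following assumption.

\begin{assumption}\label{assumption}
The base $C=E$ is elliptic, $f$ is non-hyperelliptic, $K_S^2\leq4\chi$, and $g\geq\max\{7,2\chi+3\}$.
\end{assumption}

By \eqref{eqn-xiao},
\begin{equation}\label{eqn-small}
\mu_1+\mu_n\leq\frac{2\chi}{g-1}\leq\frac{g-3}{g-1}<1.
\end{equation}
In particular no positive slope of $\cE$ is an integer, so
\begin{equation}\label{eqn-rank}
a_i\geq2\quad\text{whenever }\mu_i>0.
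\end{equation}

\begin{proposition}\label{prop-nonample}
The smallest slope $\mu_n$ is zero.
\end{proposition}

\begin{proposition}\label{prop-corank}
The ample part $\cA$ is semi-stable of rank $g-1$, and $f^*\cA\to\omega_S$ is surjective.
\end{proposition}

\begin{proposition}\label{prop-cover}
There is a morphism $\varphi:\,S\to Y$ of degree two over $E$, with $Y$ a bielliptic surface, such that $K_S=\varphi^*H$ for a divisor $H$ on $Y$. Moreover $K_S^2=4\chi$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-bound}]
Write $Y=(A\times B)/G$ as in Section \ref{sec-quot}. The map $Y\to E$ has connected fibers, so it is the Albanese map of $Y$. Hence $H\cdot B=\frac12K_S\cdot F=g-1$ and $H^2=\frac12K_S^2=2\chi$. Now \eqref{eqn-square} reads
\begin{equation}\label{eqn-final}
|Go|\,\chi=(H\cdot\Sigma_o)(g-1).
\end{equation}
Here $H\cdot\Sigma_o$ is an integer, $g-1>2\chi$, and $|Go|\leq3$ by \eqref{eqn-list}. This forces $H\cdot\Sigma_o=1$, $|Go|=3$ and $g=3\chi+1$.
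\end{proof}

\subsection{The Hodge bundle is not ample}

\begin{proof}[Proof of Proposition \ref{prop-nonample}]
Suppose that $\mu_n>0$. Then $\cA=\cE$, and $e_{g-1}=e_g=\mu_n$ by \eqref{eqn-rank}. The canonical map of $F$ is an embedding, so Proposition \ref{prop-key} gives
$$(g-5)\mu_n\leq\mu_1.$$
Hence $n\geq2$, and $a_n\leq g-a_1\leq g-2$. Together with \eqref{eqn-small}, the same inequality gives
$$\frac{b_n}{a_n}=\mu_n\leq\frac{g-3}{(g-1)(g-4)}<\frac1{g-3}.$$
So $(a_n,b_n)=(g-2,1)$. It follows that $n=2$, $(a_1,b_1)=(2,1)$ and $\chi=2$. Then \eqref{eqn-small} says that $\frac12+\frac1{g-2}\leq\frac4{g-1}$, which is false for $g\geq7$.
\end{proof}

\subsection{The ample part has corank one}\label{sec-corank}

\begin{proof}[Proof of Proposition \ref{prop-corank}]
Since $\mu_n=0<\chi$, we have $n\geq2$ and $\cA=\cE_{n-1}$. In the notation of Section \ref{sec-xiao}, replace $Z_n$ by $0$ and $N_n$ by the nef divisor $K$. This does not change $d_n$. For $i<n$ put $\delta_i=\mu_i-\mu_{i+1}>0$ and
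$$\begin{aligned}
T_i&=N_{i+1}^2-N_i^2-4r_i\delta_i\\
&=(d_i+d_{i+1}-4r_i)\,\delta_i+(N_i+N_{i+1})\cdot(Z_i-Z_{i+1}).
\end{aligned}$$
The last intersection number is non-negative. Since $\chi=\sum_{i<n}r_i\delta_i$,
\begin{equation}\label{eqn-sum}
\sum_{i<n}T_i=K_S^2-4\chi-N_1^2\leq0.
\end{equation}

For $i<n$ we have $2\leq r_i<g$. As $F$ is non-hyperelliptic, Clifford's theorem gives $d_i\geq2r_i-1$. So for $i<n-1$, by \eqref{eqn-rank},
$$T_i\geq2(a_{i+1}-1)\delta_i>0.$$
For the last term there are three possibilities.
\begin{enumerate}[(a)]
\item If $r_{n-1}\leq g-2$, then $T_{n-1}\geq\big(2(g-r_{n-1})-3\big)\mu_{n-1}>0$.
\item If $r_{n-1}=g-1$ and $d_{n-1}=2g-3$, then $Z_{n-1}$ contains a curve dominating $E$. This curve is not rational, so $K$ has positive degree on it. Hence $T_{n-1}\geq-\mu_{n-1}+1>0$.
\item If $r_{n-1}=g-1$ and $d_{n-1}=2g-2$, then $T_{n-1}=(N_{n-1}+K)\cdot Z_{n-1}\geq0$.
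\end{enumerate}
By \eqref{eqn-sum}, we are in case (c) with $n=2$ and $T_1=0$. Thus $\cA=\cE_1$ is semi-stable of rank $g-1$, and $Z_1$ is orthogonal to $K$, $N_1$ and $F$. Since $Z_1=K-N_1-\mu_1F$, we get $Z_1^2=0$. The Hodge index theorem now gives $Z_1=0$, which means that $f^*\cA\to\omega_S$ is surjective.
\end{proof}

\subsection{The bielliptic quotient}\label{sec-involution}

\begin{proof}[Proof of Proposition \ref{prop-cover}]
By Proposition \ref{prop-corank}, $\cA$ defines a morphism $S\to\bbp(\cA)$ over $E$. Its restriction $F\to\bbp^{g-2}$ is given by a base-point-free hyperplane $V\subset H^0(F,\omega_F)$. This restriction is not birational, since otherwise Proposition \ref{prop-key} would give
$$K_S^2>4\chi+(g-7)\mu_1\geq4\chi.$$
Its image has degree at least $g-2$, and $3(g-2)>2g-2$. So $F$ is a double cover of a non-degenerate curve of degree $g-1$ in $\bbp^{g-2}$. Such a curve has geometric genus at most one, and the genus is one because $F$ is non-hyperelliptic. We obtain an involution $\iota$ of $S$ over $E$, biregular because $S$ is minimal, with $F/\iota$ elliptic.

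The anti-invariant part of $H^0(F,\omega_F)$ has dimension $g-1$, so it meets $V$ non-trivially. Ratios of elements of $V$ are $\iota$-invariant, so this part equals $V$. Hence $\cA$ is the anti-invariant summand of $\cE$, and the invariant summand has degree $0$.

At an isolated fixed point, $\iota$ would act as $-1$ on the tangent space, and so trivially on the fiber of $\omega_S$. All local sections of $\cA$ would then vanish there, contrary to Proposition \ref{prop-corank}. Therefore $W=S/\iota$ is smooth, and $\pi:\,S\to W$ is a double cover with smooth branch curve $R\in|2L|$. The divisor $D=K_W+L$ satisfies $\pi^*D=K_S$, so it is nef and big.

Let $h:\,W\to E$ be the induced elliptic fibration. The invariant summand of $\cE$ is $h_*\omega_W$, so $\chi(\cO_W)=\deg h_*\omega_W=0$. By \eqref{eqn-double},
\begin{equation}\label{eqn-DK}
2D\cdot K_W=K_S^2-4\chi\leq0.
\end{equation}
Every rational curve on $W$ lies in a fiber of $h$, so $W$ is not ruled. Let $\rho:\,W\to Y$ be the contraction to its minimal model; it is a morphism over $E$. Then $K_Y$ is nef, and $K_W-\rho^*K_Y$ is an effective divisor containing every $\rho$-exceptional curve. So equality holds in \eqref{eqn-DK}, and $D$ is orthogonal to $\rho^*K_Y$ and to all exceptional curves. Thus $D=\rho^*H$ for a divisor $H$ on $Y$, and $K_Y\equiv0$ by the Hodge index theorem. Finally $1\leq q(Y)\leq q(S)=1$, so $Y$ is bielliptic. Take $\varphi=\rho\circ\pi$.
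\end{proof}

\section{Examples}\label{sec-exam}

Both existence statements in Theorem \ref{thm-main} come from one family.

\begin{example}\label{exam}
For all integers $k\geq0$ and $\chi>2k$, there is a minimal surface $S$ of general type with $q(S)=1$ and
$$\chi(\cO_S)=\chi,\qquad K_S^2=4(\chi+k),\qquad g=(2k+3)(\chi+k)+1.$$
\end{example}

\begin{proof}[Proof of Theorem \ref{thm-main}]
(1) The bound follows from Theorem \ref{thm-bound}. Example \ref{exam} with $k=0$ attains it for every $\chi\geq2$.

(2) Fix an integer $x\geq3$ with $4+4/x<\lambda$. Let $S_n$ be the surface of Example \ref{exam} with $k=n$ and $\chi=xn$. Then
$$\frac{K_{S_n}^2}{\chi}=4+\frac4x,\qquad g_n=\frac{2(x+1)}{x^2}\,\chi^2+\frac{3(x+1)}{x}\,\chi+1.\qedhere$$
\end{proof}

We now construct the surfaces. Put $m=2k+3$, and let $B$ be the Fermat curve $z_0^m+z_1^m+z_2^m=0$. The group $G=(\mathbb Z/m)^2$ acts on $B$ by multiplying $z_0$ and $z_1$ by $m$-th roots of unity, and $B/G\cong\bbp^1$. Identify $G$ with the $m$-torsion subgroup of an elliptic curve $A$, and let $Y=(A\times B)/G$. A point $b\in B$ with $z_0=0$ has an orbit of length $m$. By Section \ref{sec-quot}, the curve $\Sigma=\Sigma_b$ satisfies
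$$\Sigma\cdot B=m,\qquad K_Y\equiv(m-3)\Sigma=2k\Sigma.$$

The genus will be large because the Albanese fiber of $Y$ is divisible. Divisibility of this kind was studied by Serrano \cite{Ser90,Ser91}. Here is a direct proof of the case we need.

\begin{lemma}
There is a divisor $\Theta$ on $Y$ with $m\Theta\equiv B$.
\end{lemma}

\begin{proof}
Translations by $G$ preserve the linear system $\Lambda=|m\cdot0_A|\cong\bbp^{m-1}$ on $A$. The generic fiber of $(\Lambda\times B)/G\to B/G$ is a Severi--Brauer variety over $\mathbb C(t)$, so it has a rational point by Tsen's theorem. Such a point is a $G$-equivariant morphism $B\to\Lambda$. The corresponding divisor on $A\times B$ is $G$-invariant and has degree $m$ on each $A\times\{b'\}$. It descends to a divisor $\Delta$ on $Y$, with $\Delta\cdot\Sigma_{b'}=m$ for general $b'$. Since $\Sigma_{b'}\equiv m\Sigma$, we have $\Delta\cdot\Sigma=1$.

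Now $K_Y\cdot\Delta=2k$, so $\Delta^2$ is even by adjunction. The divisor $\Theta=\Delta-\frac12(\Delta^2)\Sigma$ has $\Theta^2=0$ and $\Theta\cdot\Sigma=1$. Writing it in the basis $\Sigma,B$ gives $\Theta\equiv B/m$.
\end{proof}

Let $L=(\chi-k)\Sigma+\Theta$. Then
$$M=2L-K_Y\equiv2\big((\chi-2k)\Sigma+\Theta\big)$$
is numerically twice an ample divisor, and $M^2\geq8$. Reider's theorem \cite{Rei88} implies that if $M$ is nef, $M^2\geq5$, and $M$ has degree at least $2$ on every curve, then $|K_Y+M|$ is base-point-free. So $|2L|$ contains a smooth curve. Let $S\to Y$ be the corresponding double cover.

The divisor $K_Y+L\equiv(\chi+k)\Sigma+\Theta$ is ample, so $S$ is minimal of general type. By \eqref{eqn-double},
$$K_S^2=4(\chi+k),\qquad\chi(\cO_S)=\tfrac12\big((\chi-k)+(\chi+k)\big)=\chi.$$
As $L$ is ample, Kodaira vanishing gives $q(S)=q(Y)+h^1(-L)=1$. The fibers of $S\to A/G$ are connected because $L\cdot B>0$, so this map is the Albanese fibration. Its genus satisfies
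$$g-1=(K_Y+L)\cdot B=m(\chi+k).$$
This completes the construction. For $k=0$ it gives the extremal surfaces of \cite{LL}.

\section{The fibrations attaining the bound}\label{sec-reaching}

\begin{proof}[Proof of Theorem \ref{thm-gap}]
By Lemma \ref{lem-reduction}, Assumption \ref{assumption} holds. So (1) follows from Theorem \ref{thm-bound} and Proposition \ref{prop-cover}.

For (2), recall from \eqref{eqn-final} that $|Go|=3$ and $H\cdot\Sigma_o=1$. Hence $G\cong(\mathbb Z/3)^2$ by \eqref{eqn-list}. Also $H$ has positive degree on $\Sigma_o$ and on $B$, so it is ample. As $K_S=\varphi^*H$, the curves contracted by $\varphi$ are exactly those orthogonal to $K_S$. The Stein factorization of $\varphi$ is therefore $S\to S_{\rm can}\to Y$. The second map is finite of degree two from a normal surface to a smooth one, and hence flat. Since $S_{\rm can}$ has only rational double points, the branch curve has only simple, that is negligible, singularities \cite[III.7]{BHPV}.
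\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris, \emph{Geometry of algebraic curves I}, Springer, 1985.

\bibitem{Ati57} M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem{Bar01} M. A. Barja, \emph{On the slope of bielliptic fibrations}, Proc. Amer. Math. Soc. \textbf{129} (2001), 1899--1906.

\bibitem{BPS16} M. A. Barja, R. Pardini and L. Stoppino, \emph{Surfaces on the Severi line}, J. Math. Pures Appl. \textbf{105} (2016), 734--743.

\bibitem{BZ01} M. A. Barja and F. Zucconi, \emph{On the slope of fibred surfaces}, Nagoya Math. J. \textbf{164} (2001), 103--131.

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{Bea96} A. Beauville, \emph{Complex algebraic surfaces}, 2nd ed., Cambridge University Press, 1996.

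\bibitem{CH88} M. Cornalba and J. Harris, \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{21} (1988), 455--475.

\bibitem{Fuj78} T. Fujita, \emph{On K\"ahler fiber spaces over curves}, J. Math. Soc. Japan \textbf{30} (1978), 779--794.

\bibitem{Ish05} H. Ishida, \emph{Bounds for the relative Euler--Poincar\'e characteristic of certain hyperelliptic fibrations}, Manuscripta Math. \textbf{118} (2005), 467--483.

\bibitem{Kon93} K. Konno, \emph{Non-hyperelliptic fibrations of small genus and certain irregular canonical surfaces}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{20} (1993), 575--595.

\bibitem{LLh} S. Ling and X. L\"u, \emph{Upper bounds on the genus of hyperelliptic Albanese fibrations}, arXiv:2402.14516.

\bibitem{LL} S. Ling and X. L\"u, \emph{Albanese fibrations of surfaces with low slope}, arXiv:2405.14659.

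\bibitem{LZ18} X. Lu and K. Zuo, \emph{On the gonality and the slope of a fibered surface}, Adv. Math. \textbf{324} (2018), 336--354.

\bibitem{LZ19} X. Lu and K. Zuo, \emph{On Severi type inequalities for irregular surfaces}, Int. Math. Res. Not. (2019), 231--248.

\bibitem{Miy87} Y. Miyaoka, \emph{The Chern classes and Kodaira dimension of a minimal variety}, in: Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math. \textbf{10} (1987), 449--476.

\bibitem{Rei88} I. Reider, \emph{Vector bundles of rank 2 and linear systems on algebraic surfaces}, Ann. of Math. (2) \textbf{127} (1988), 309--316.

\bibitem{Ser90} F. Serrano, \emph{Divisors of bielliptic surfaces and embeddings in $\bbp^4$}, Math. Z. \textbf{203} (1990), 527--533.

\bibitem{Ser91} F. Serrano, \emph{The Picard group of a quasi-bundle}, Manuscripta Math. \textbf{73} (1991), 63--82.

\bibitem{SSZ} H. Sun, X. Sun and M. Zhou, \emph{Remarks on Xiao's approach of slope inequalities}, arXiv:1608.03406.

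\bibitem{Xiao87} G. Xiao, \emph{Fibered algebraic surfaces with low slope}, Math. Ann. \textbf{276} (1987), 449--466.

\end{thebibliography}

\end{document}
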